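\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thmapp}{Theorem}
\renewcommand{\thethmapp}{\Alph{thmapp}}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\rdim}{\operatorname{rdim}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\qf}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title[Isotropy in coindex three]{Isotropy of involutions in coindex three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karpenko's conjecture predicts that generic splitting preserves anisotropy of
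orthogonal involutions. We show that the conjecture is equivalent to odd degree
descent for the single equation $a\sigma(x)x+b\sigma(y)y+c\sigma(z)z=0$, with
central coefficients and unknowns in a division algebra. In particular, the case
of coindex $3$ implies the general case. The conjecture itself is not settled
here. An appendix proves odd degree descent of isotropy in new cases of degrees
$12$, $16$, and $24$.
\end{abstract}

\maketitle

Given a finite separable field extension $L/F$, we call an object over $L$
\emph{invariant} if its two scalar extensions to $L\otimes_FL$ are isomorphic.
We prove:

\begin{thm}
\label{main}
Let $k$ be a field of characteristic $\ne2$. Let $F$ range over the field
extensions of $k$, and $L$ over the finite separable odd degree extensions of
$F$. The three statements below are equivalent.
\begin{enumerate}
\item
Every anisotropic orthogonal involution on a central simple $F$-algebra $A$
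stays anisotropic over the function field of the Severi-Brauer variety of $A$.
\item
For every central division $F$-algebra $D$ with an orthogonal involution
$\sigma$ and all $a,b,c\in F^\times$, the equation
$$
a\,\sigma(x)x+b\,\sigma(y)y+c\,\sigma(z)z=0
$$
has a non-zero solution in $D$ whenever it has one in $D_L$.
\item
For every central division $F$-algebra $D$ of exponent at most $2$, every
invariant orthogonal involution on $D_L$ is conjugate to an involution extended
from $D$.
\end{enumerate}
\end{thm}

Statement (1) is \cite[Conjecture 5.2]{anisotropy}. We neither prove nor refute
it: Theorem \ref{main} is a reduction. The only cases of odd degree descent
that we establish unconditionally are Theorems \ref{unitary} and \ref{triality}
of the Appendix.

Karpenko's isotropy theorem \cite[Theorem 1]{isotropy} says that an orthogonal
involution is isotropic over the function field of the Severi-Brauer variety if
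and only if it is isotropic over some finite extension of odd degree. A smooth
variety with a closed point of odd degree has a separable closed point of odd
degree \cite[Theorem 9.2]{GLL}. Applying this to varieties of isotropic ideals,
we see that (1) is equivalent to the following statement, with $F$ and $L$ as in
Theorem \ref{main}:
\begin{enumerate}
\item[(S)]
\emph{every anisotropic orthogonal involution over $F$ stays anisotropic over
$L$.}
\end{enumerate}

Statement (S) holds for algebras of index $1$ by Springer's theorem, and of
index $2$ by a theorem of Parimala, Sridharan, and Suresh \cite{PSS}. Black and
Qu\'eguiner-Mathieu \cite{BQ} survey the problem and settle further cases of
small degree. Nokhodkar \cite{N} has recently proved (S) for Galois extensions
$L/F$, by way of a descent theorem for invariant forms.

If the coindex $\deg A/\ind A$ is $2$, then an isotropic involution is
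hyperbolic. In that case (S) is due to Bayer-Fluckiger and Lenstra \cite{BL},
and (1) to Karpenko \cite{hyperbolicity}. So the first open coindex is $3$.
Statement (2) is the special case of (S) for the involutions
$\ad_\phi\otimes\sigma$ on $M_3(D)$, where $\phi=\qf{a,b,c}$ is a quadratic form
over the center. Theorem \ref{main} shows that these involutions already carry
the whole problem. The analogue of (2) with two terms is true by \cite{BL}.

\bigskip
Our terminology is that of \cite{KMRT}. All fields have characteristic $\ne2$
and all forms are non-degenerate. For a hermitian form $h$ over a division
algebra with involution, $\Ad h$ is the adjoint algebra with involution,
$\rdim h$ is its degree, and $\|h\|$ is the reduced dimension of the anisotropic
part of $h$. Witt equivalence is denoted by $\sim$.

We use two standard facts on a finite field extension $L/F$. First, if $[L:F]$
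is odd, scalar extension to $L$ is injective on Witt groups of hermitian forms
\cite[Proposition 1.2]{BL}. Second, suppose that $L=F(\lambda)$ has degree $n$,
and let $s:L\to F$ be the linear form with $s(1)=1$ and $s(\lambda^i)=0$ for
$0<i<n$. By \cite[Chapter 2, \S5]{Scharlau}, the transfer $s_*$ satisfies
$s_*\qf{1,-\lambda}\sim\qf{1,-N_{L/F}(\lambda)}$, and for odd $n$ one has
\begin{equation}
\label{transfer}
s_*\qf{1}\sim\qf{1},\qquad s_*\qf{\lambda}\sim\qf{N_{L/F}(\lambda)}.
\end{equation}
The projection formula $s_*(q\otimes h_L)\simeq s_*(q)\otimes h$ holds for a
quadratic form $q$ over $L$ and a hermitian form $h$ over $F$.

\begin{proof}[Sketch of Proof of Theorem \ref{main}]
The implications (S) $\Rightarrow$ (3) $\Rightarrow$ (2) are transfer arguments
(Lemmas \ref{descent} and \ref{kernel}). For (2) $\Rightarrow$ (S), we start
with a counterexample to (S). After adjoining variables, we turn it into an
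algebra with involution $(A,\sigma)$ of $2$-power degree $N$ and a ternary form
$\phi$ such that the Witt index of $\ad_\phi\otimes\sigma$ reaches $N$ over the
odd degree extension, but not over the base field (Proposition \ref{padding}).
This $A$ is far from being a division algebra. However, together with the
isotropic ideal over the odd degree extension, it defines a rational point of a
smooth irreducible parameter variety. At the generic point of that variety the
algebra is division, and specialization shows that the involution there is
anisotropic (Proposition \ref{deformation}).
\end{proof}

We begin with the transfer arguments. The descent of Witt classes used in the
next proof is due to Rost \cite{Rost} for quadratic forms and to Bayer-Fluckiger
\cite{BF} for hermitian forms. The latter paper also derives descent of
invariant forms from a Springer-type hypothesis. For involutions, we have to
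deal with a similarity factor in addition.

\begin{lemma}
\label{descent}
Let $L/F$ be a separable extension of odd degree $n$, and let $(A,\sigma)$ be an
invariant central simple $L$-algebra with orthogonal involution. Then $A$ is
Brauer-equivalent to $D_L$ for a central division $F$-algebra $D$ of degree
$\ind A$, carrying an orthogonal involution $\tau$. If every anisotropic
hermitian form over $(D,\tau)$ stays anisotropic over $L$, then
$(A,\sigma)\simeq(\Ad g)_L$ for a hermitian form $g$ over $(D,\tau)$.
\end{lemma}

\begin{proof}
Subscripts indicate the factors of $L^{\otimes2}$ or $L^{\otimes3}$ from which
an object is extended. Since $[A]_1=[A]_2$, the restriction of
$\cores_{L/F}[A]$ to $L$ equals $n[A]=[A]$. Let $D$ be the division algebra in
the class $\cores_{L/F}[A]$. It has exponent at most $2$, so it carries an
orthogonal involution $\tau$ and stays division over $L$.

Write $(A,\sigma)\simeq\Ad w$ for a hermitian form $w$ over $(D,\tau)_L$.
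By invariance, $w_1\simeq\mu w_2$ for some $\mu\in(L^{\otimes2})^\times$.
Hence $\nu:=\mu_{12}\mu_{23}\mu_{13}^{-1}$ is a similarity factor of $w_3$ over
$L^{\otimes3}$.

Recall Scharlau's norm principle: if $u$ is a hermitian form over a field $E$
and $M/E$ is finite, then the norm of a similarity factor $\alpha$ of $u_M$ is
a similarity factor of $u$. Indeed, if $[M:E(\alpha)]$ is even, the norm is a
square. Otherwise $\qf{1,-\alpha}\otimes u$ is hyperbolic over $E(\alpha)$, and
we apply the transfer.

We use this principle, factor by factor, for the \'etale algebra $L^{\otimes3}$
of degree $n$ over $R:=F\otimes L\otimes L$. Let $\lambda\in L^\times$ be the
norm of $\mu$ from $L\otimes L$ to $F\otimes L$. The norm of $\nu$ to $R$ is
$\lambda_2\mu_{23}^n\lambda_3^{-1}$. As $n$ is odd, we get
$$
\lambda_2w_2\simeq\lambda_2\mu_{23}w_3\simeq\lambda_3w_3
$$
over $R$. After replacing $w$ by $\lambda w$, the form $w$ itself is invariant.

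Choose $s:L\to F$ with $s_*\qf1\sim\qf1$, as in (\ref{transfer}). Then
$$
(s_*w)_L\simeq(s\otimes\mathrm{id})_*w_1\simeq(s\otimes\mathrm{id})_*w_2
\simeq(s_*\qf1)_L\otimes w\sim w.
$$
By hypothesis, the anisotropic part of $s_*w$ extends to the anisotropic part
of $w$. Adding hyperbolic planes, we obtain $g$ with $g_L\simeq w$.
\end{proof}

The next lemma goes in the opposite direction. It allows unitary involutions
for the sake of the Appendix; in that case $F$ is the field of symmetric central
elements.

\begin{lemma}
\label{kernel}
Let $h$ be a hermitian form over a division algebra $D$ of $2$-power degree with
an orthogonal or unitary involution over $F$. Let $L/F$ be a separable extension
of odd degree, and let $w$ be the anisotropic part of $h_L$. Then $w$ is
invariant. If $\rdim w$ is a power of $2$ and the $L$-algebra with involution
$\Ad w$ is extended from $F$, then $\|h\|=\|h_L\|$.
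\end{lemma}

\begin{proof}
Invariance follows from Witt cancellation over each field factor of
$L\otimes_FL$.

Suppose that $\Ad w\simeq(A',\sigma')_L$. In the unitary case, the isomorphisms
between the centers of $A'$ and $D$ form an \'etale $F$-scheme of degree $2$.
Its $L$-points are $F$-points, so the induced identification of the centers is
defined over $F$. In both cases $A'$ and $D$ have $2$-power degrees and become
Brauer-equivalent over $L$. They are therefore Brauer-equivalent, and
$(A',\sigma')\simeq\Ad g$ for a hermitian form $g$ over $D$. Moreover,
$w\simeq\lambda g_L$ for some $\lambda\in L^\times$.

The relation $h\sim\lambda g$ holds over $L$, hence over $F(\lambda)$.
By (\ref{transfer}), we get $h\sim N_{F(\lambda)/F}(\lambda)\,g$ over $F$.
Thus $\|h\|\leq\rdim g=\|h_L\|$. The reverse inequality is clear.
\end{proof}

We now prepare the implication (2) $\Rightarrow$ (S). Separating forms by means
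of independent variables is a classical device going back to Springer. For
involutions it appears in Tignol's appendix to \cite{isotropy}.

\begin{lemma}
\label{monomials}
Let $h_1,\dots,h_l$ be anisotropic hermitian forms over a central division
$F$-algebra with involution. Let $m_1,\dots,m_l$ be monomials in finitely many
independent variables, pairwise distinct modulo squares. Then
$m_1h_1\perp\dots\perp m_lh_l$ is anisotropic over the rational function field
in these variables.
\end{lemma}

\begin{proof}
It is enough to consider a non-zero vector $(v_1,\dots,v_l)$ with polynomial
components. Order the monomials lexicographically. If $v_i\ne0$, then, since
$h_i$ is anisotropic, the leading monomial of $h_i(v_i,v_i)$ is the square of
the leading monomial of $v_i$. Thus the corresponding terms $m_ih_i(v_i,v_i)$
are non-zero and have distinct leading monomials. Their sum is non-zero.
\end{proof}

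In the following construction, one ternary form $\phi$ acts in two ways. It
fixes the Witt class of the summand containing the counterexample, and it
triples the anisotropic dimension of an auxiliary summand.

\begin{prop}
\label{padding}
Let $L/F$ be an odd degree extension over which some anisotropic orthogonal
involution becomes isotropic. Then there are a finitely generated purely
transcendental extension $F'/F$, a ternary quadratic form $\phi$ over $F'$, and
a central simple $F'$-algebra $A$ of $2$-power degree $N\geq2$ with an
orthogonal involution $\sigma$, such that $\ad_\phi\otimes\sigma$ has an
isotropic right ideal of reduced dimension $N$ over $L\otimes_FF'$, but none
over $F'$.
\end{prop}

\begin{proof}
The given involution is adjoint to an anisotropic hermitian form $h$ over a
division algebra $D$ with an orthogonal involution. Put
$$
d:=\deg D,\qquad r:=\rdim h,\qquad m:=\|h_L\|.
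$$
The integer $d$ is a power of $2$ dividing $r$. Since $D_L$ is division and
$h_L$ is isotropic, we have $r-m\geq2d$.

Choose a power of two $N\geq6r$; it is divisible by $2d$. The interval
$(N-4r,\,N-4m]$ has length at least $8d$, so it contains a multiple of $6d$.
Hence there is a positive multiple $p$ of $2d$ with
\begin{equation}
\label{choice}
4m+3p\leq N<4r+3p.
\end{equation}
The integer $N-4r-p$ is divisible by $2d$. It is non-negative because
$p\leq N/3$ and $4r\leq2N/3$.

Let $j:=p/d$ and $F':=F(c,u,t,s_1,\dots,s_j)$, with independent variables.
Over $D_{F'}$ we consider the hermitian forms
$$
g:=\qf{1,c}\otimes\qf{1,u}\otimes h,\qquad
\psi:=\qf{s_1,\dots,s_j},\qquad
\omega:=g\perp\psi\perp\eta,
$$
where $\eta$ is hyperbolic of reduced dimension $N-4r-p$. Then
$\rdim\omega=N$. We set
$$
(A,\sigma):=\Ad\omega,\qquad \phi:=\qf{1,t,-tc}.
$$
The quadratic form $\qf{1,-c}\otimes\qf{1,c}$ is hyperbolic. Therefore
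$\phi\otimes g\sim g$ and
$$
\phi\otimes\omega\sim g\perp(\phi\otimes\psi).
$$
The right-hand side is anisotropic by Lemma \ref{monomials}, applied to the
monomials $1,c,u,cu$ and $s_i,ts_i,tcs_i$ for $1\leq i\leq j$. Writing
$L':=L\otimes_FF'$ and using (\ref{choice}), we obtain
$$
\|\phi\otimes\omega\|=4r+3p>N,\qquad
\|(\phi\otimes\omega)_{L'}\|\leq4m+3p\leq N.
$$
As $\rdim(\phi\otimes\omega)=3N$, the maximal reduced dimension of a totally
isotropic submodule is less than $N$ over $F'$ and at least $N$ over $L'$.
Since $d$ divides $N$, the value $N$ occurs over $L'$.
\end{proof}

Next we replace $A$ by a division algebra. We rely on the usual specialization
argument of Lang and Nishimura, in the following form. Let $Z$ be a smooth
integral variety and $T\to Z$ a proper morphism whose generic fiber has a
rational point. Then the fiber over every field-valued point of $Z$ has a
rational point. This follows from the valuative criterion, because a regular
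local ring is dominated by a valuation ring with the same fraction field and
the same residue field.

\begin{prop}
\label{deformation}
Let $(A,\sigma)$ be a central simple $F$-algebra of degree $N=2^e\geq2$ with an
orthogonal involution, $\phi$ a ternary quadratic form over $F$, and $L/F$ a
finite separable extension. Assume that $\ad_\phi\otimes\sigma$ has an isotropic
right ideal of reduced dimension $N$ over $L$, but none over $F$. Then there are
a finitely generated regular extension $K/F$ and a central \emph{division}
$K$-algebra $\Delta$ of degree $N$ with an orthogonal involution $\rho$, such
that $\ad_\phi\otimes\rho$ is anisotropic over $K$ and isotropic over the field
$K\otimes_FL$.
\end{prop}

\begin{proof}
Embed the smooth group $G:=\Aut(A,\sigma)$ in some $\GL_l$, and let
$B:=\GL_l/G$. This is a smooth, quasi-projective, geometrically integral variety
with a distinguished rational point $b$. Twisting $(A,\sigma)$ by the $G$-torsor
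$\GL_l\to B$, we obtain an Azumaya algebra $\mathcal A$ over $B$ with an
orthogonal involution $\tilde\sigma$. Its fiber at $b$ is $(A,\sigma)$.

For every field extension $E/F$, the map $B(E)\to H^1(E,G)$ is surjective,
because $H^1(E,\GL_l)$ is trivial. Thus every central simple $E$-algebra of
degree $N$ with an orthogonal involution is the fiber of
$(\mathcal A,\tilde\sigma)$ at some $E$-point of $B$; see \cite[\S29]{KMRT}.

Let $Y\to B$ be the scheme of right ideals of reduced dimension $N$ in
$M_3(\mathcal A)$ which are isotropic for $\ad_\phi\otimes\tilde\sigma$. This
morphism is smooth and projective. Its geometric fibers are grassmannians of
totally isotropic $N$-planes in a quadratic space of dimension $3N$. They are
integral since $2N<3N$.

Let $Z\to B$ be the Weil restriction of $Y_L\to B_L$ along $B_L\to B$. Over a
separable closure of $F$, the scheme $Z$ is the fiber product over $B$ of
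$[L:F]$ copies of $Y$. Hence $Z$ is smooth and geometrically integral over $F$.
An $E$-point of $Z$ consists of a point $\beta\in B(E)$ and an element of
$Y_\beta(E\otimes_FL)$.

Put $K:=F(Z)$, and let $(\Delta,\rho)$ be the pull-back of
$(\mathcal A,\tilde\sigma)$ to $K$. By construction, $\ad_\phi\otimes\rho$ is
isotropic over $K\otimes_FL$.

To see that $\Delta$ is division, let $\bar F$ be an algebraic closure of $F$
and let $E:=\bar F(x_1,y_1,\dots,x_e,y_e)$, with independent variables. The
product of quaternion algebras $(x_1,y_1)\otimes\dots\otimes(x_e,y_e)$ is a
division $E$-algebra of degree $N$, and it carries an orthogonal involution.
It is therefore the fiber of $\mathcal A$ at some $\beta\in B(E)$. Since
$\phi_E$ is isotropic, $Y_\beta(E)\ne\emptyset$, and so $\beta$ lifts to an
$E$-point of $Z$. A right ideal of $\Delta$ of reduced dimension $i$ with
$0<i<N$ would specialize, by the Lang-Nishimura argument applied to the scheme
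of such ideals, to a non-zero proper right ideal of this division algebra.
Hence $\Delta$ is division.

Finally, the isotropic ideal given over $L$ defines a rational point $z\in Z$
lying above $b$. Suppose that $\ad_\phi\otimes\rho$ is isotropic. As $\Delta$
is division of degree $N$, there is then an isotropic ideal of reduced dimension
$N$. In other words, the generic fiber of $Y\times_BZ\to Z$ has a rational point.
Specializing at $z$ gives $Y_b(F)\ne\emptyset$, contrary to the hypothesis.
\end{proof}

\begin{rem}
Propositions \ref{padding} and \ref{deformation} only make regular extensions of
the base field. They preserve the degree of $L/F$ and the Galois group of its
normal closure, as a permutation group. So (2) and (S) are equivalent for each
such group separately. The index of the algebra is not preserved: to obtain (S)
in a given index, we use (2) for division algebras of unbounded degree.
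\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that (1) is equivalent to (S).

Assume (S), and let $\sigma$ be an invariant orthogonal involution on $D_L$, with
$D$ as in (3). We have $\cores_{L/F}[D_L]=[D]$, so Lemma \ref{descent} gives
$(D_L,\sigma)\simeq(\Ad g)_L$ for a form $g$ of rank $1$ over $D$. The algebra
underlying $\Ad g$ is isomorphic to $D$, and (3) follows by the Skolem-Noether
theorem.

Assume (3), and suppose that the equation in (2) has a non-zero solution in
$D_L$. Then the hermitian form $h:=\qf{a,b,c}$ over $(D,\sigma)$ is isotropic
over $L$, and the anisotropic part $w$ of $h_L$ has rank $1$. By Lemma
\ref{kernel}, $\Ad w$ is the algebra $D_L$ with an invariant orthogonal
involution. It is extended from $F$ by (3). The same lemma now gives
$\|h\|=\deg D$, so $h$ is isotropic. This proves (2).

Finally, suppose that (S) fails for an extension $L/F$. We apply Proposition
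\ref{padding}, and then Proposition \ref{deformation} over $F'$. We obtain a
field $K\supset k$, a central division $K$-algebra $\Delta$ with an orthogonal
involution $\rho$, and a ternary quadratic form $\phi$ over $K$. The involution
$\ad_\phi\otimes\rho$ is anisotropic, but becomes isotropic over the separable
odd degree extension $K\otimes_FL$. Diagonalizing $\phi$ gives a counterexample
to (2).
\end{proof}

\section*{Appendix: Odd degree descent in small degrees}

Lemmas \ref{descent} and \ref{kernel} have unconditional consequences when they
are combined with the exceptional isomorphism $A_3=D_3$ and with triality. The
results below add to the small degree cases of \cite{BQ}.

\begin{thmapp}
\label{unitary}
Let $B$ be a central simple algebra of index $4$ with a unitary involution
$\tau$, let $F$ be the field of symmetric central elements, and let $L/F$ be an
odd degree extension. If the anisotropic part of $(B,\tau)_L$ has degree at most
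$4$, then $\tau$ and $\tau_L$ have the same Witt index. In particular, if
$\deg B=12$ and $\tau$ is anisotropic, then $\tau_L$ is anisotropic.
\end{thmapp}

\begin{thmapp}
\label{triality}
Let $(A,\sigma)$ be a central simple $F$-algebra of degree divisible by $8$ with
an orthogonal involution of trivial discriminant. Assume that one component of
the Clifford algebra has index at most $2$, and let $L/F$ be an odd degree
extension. If the anisotropic part of $(A,\sigma)_L$ has degree at most $8$,
then $\sigma$ and $\sigma_L$ have the same Witt index.
\end{thmapp}

If $\deg A=16$, or if $\deg A=24$ and $\ind A=8$, it follows that an anisotropic
involution as in Theorem \ref{triality} stays anisotropic over all odd degree
extensions. Indeed, index at most $2$ is covered by \cite{PSS}, and in the other
cases isotropy over $L$ leaves an anisotropic part of degree at most $8$. By
\cite{isotropy}, statement (1) of Theorem \ref{main} holds for these involutions.

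In both proofs we may assume that $L/F$ is separable: by
\cite[Theorem 9.2]{GLL}, the Witt index over $L$ is reached or exceeded over a
separable odd degree extension. By \cite{BL}, we may also assume that the
involution is not hyperbolic over $L$. Lemma \ref{descent}, Springer's theorem,
and \cite{PSS} give the following fact:
\begin{enumerate}
\item[($*$)]
\emph{every invariant $L$-algebra of index at most $2$ with an orthogonal
involution is extended from $F$.}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{unitary}]
The anisotropic part $(B_0,\tau_0)$ of $(B,\tau)_L$ has degree $4$ and is
invariant. By \cite[(15.24)]{KMRT}, the discriminant algebra and the Clifford
algebra are mutually inverse equivalences between algebras of degree $4$ with
unitary involution and algebras of degree $6$ with orthogonal involution. Both
constructions commute with scalar extension.

The discriminant algebra of $(B_0,\tau_0)$, with its canonical involution, is
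thus invariant. Its index is a power of $2$ dividing $6$, so it is extended from
$F$ by ($*$). Taking Clifford algebras, we see that $(B_0,\tau_0)$ is extended
from $F$. Lemma \ref{kernel} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triality}]
By Springer's theorem and \cite{PSS}, we may assume that $\ind A\geq4$. The
anisotropic part $(A_0,\sigma_0)$ of $(A,\sigma)_L$ then has degree divisible by
$8$, hence equal to $8$. It is invariant and has trivial discriminant.

Let $\gamma\in\Br F$ be the class of a component of $C(A,\sigma)$ of index at
most $2$. In degrees divisible by $4$, the classes of the two components form a
coset of the subgroup generated by the class of the algebra
\cite[(9.12)]{KMRT}. This coset, the Clifford invariant, depends only on the
Witt class; see \cite[\S2]{BP} and \cite{Dejaiffe}. We can therefore write
$$
C(A_0,\sigma_0)=(C_+,\sigma_+)\times(C_-,\sigma_-),\qquad
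[C_+]=\gamma_L,\quad [C_-]=\gamma_L+[A_L],
$$
where $\sigma_+$ and $\sigma_-$ are orthogonal.

We claim that $(C_+,\sigma_+)$ is invariant. Let $M$ be a field factor of
$L\otimes_FL$, and choose an isomorphism between the two extensions of
$(A_0,\sigma_0)$ to $M$. It maps the first extension of $(C_+,\sigma_+)$ onto
the second extension of either $(C_+,\sigma_+)$ or $(C_-,\sigma_-)$. In the
latter case $\gamma_M=\gamma_M+[A_M]$, so $A_M$ is split. We then compose the
isomorphism with conjugation by a hyperplane reflection, which interchanges the
two components. This proves the claim.

By ($*$), we have $(C_+,\sigma_+)\simeq(C',\sigma')_L$ for an algebra with
orthogonal involution $(C',\sigma')$ over $F$. By triality
\cite[(42.3)]{KMRT},
$$
C(C',\sigma')_L\simeq(C_-,\sigma_-)\times(A_0,\sigma_0).
$$
Since $[L:F]$ is odd, the center of $C(C',\sigma')$ is already split over $F$.
One of its two components therefore extends to $(A_0,\sigma_0)$, and Lemma
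\ref{kernel} applies.
\end{proof}

\end{document}
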